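\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\std}{{\rm N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The smallest fundamental gap]{The smallest fundamental gap of a compact metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 34L15, 81Q35}

\begin{abstract}
We minimize the gap $\lambda_2-\lambda_1$ of the Laplacian, with standard and Dirichlet vertex conditions, over all
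metric graphs of total length $L$ whose edges have length at least $\ell_0$. The gap is always at least
$\frac52\ell_0^{-2}\tau^{-L/\ell_0}$, where $\tau$ is the golden ratio, and this base is optimal.
We find the asymptotics of the minimum as $L/\ell_0\to\infty$, including the leading constant.
For large $L/\ell_0$ we prove that every minimizer is an equilateral comb with Dirichlet teeth and two equal Neumann handles.
\end{abstract}

\maketitle

\section{Introduction}

The distance between the first two eigenvalues of a Laplacian depends strongly on the shape of the underlying space.
On a convex domain of diameter $D$, the Dirichlet gap is at least $3\pi^2/D^2$, by the theorem of Andrews-Clutterbuck \cite{AC}.
In the presence of two wells, tunneling can make a gap exponentially small \cite{Harrell}, and for Schr\"odinger operators
on the line Kirsch-Simon \cite{KS} proved lower bounds of exponential type. The purpose of this paper is to determine
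how small tunneling can make the gap of a metric graph.

Let $\Gamma$ be a compact, connected metric graph with vertex set $\calV=\calV_\std\cup\calV_0$. We impose
standard (continuity and Kirchhoff) conditions on $\calV_\std$ and Dirichlet conditions on $\calV_0$.
Following the conventions of \cite{BHY}, Dirichlet vertices have degree one and no vertex has degree two.
Loops and multiple edges are allowed. The eigenvalues of $-\Delta$ are $\lambda_1<\lambda_2\le\cdots$,
with real orthonormal eigenfunctions $\phi_j$ and $\phi_1\ge0$. We write
\[
\gamma=\gamma(\Gamma):=\lambda_2-\lambda_1 .
\]

When $\calV_0=\emptyset$, Nicaise \cite{Nicaise} showed that the interval minimizes the gap for a given total length $L$,
so that $\gamma\ge\pi^2/L^2$. See Friedlander \cite{Friedlander} and Kurasov-Naboko \cite{KN} for other proofs,
and \cite{BL,BKKM} for refinements. When $\calV_0\ne\emptyset$, Borthwick-Harrell-Yu \cite{BHY} observed that
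no bound in terms of $L$ alone is possible. Their main theorem \cite[Thm.~1.2]{BHY} states that
\begin{equation}\label{bhy}
\gamma\ge C(L,\ell_0)>0,
\end{equation}
where $\ell_0$ is the length of the shortest edge. It is derived from a weighted Cheeger inequality and a Harnack inequality for $\phi_1$.
In terms of
\[
N:=L/\ell_0,
\]
the constant produced by that proof has size $\ell_0^{-2}\exp(-(8+o(1))N\log N)$, while the gaps in the examples of \cite{BHY} decay only
as powers of $N$.

We know of no later improvement of \eqref{bhy}. Among related results, Ahrami-El Allali-Harrell-Kennedy \cite{AEHK} optimize the gap over
potentials on a fixed graph, and Harrell-Kennedy-Ramos \cite{HKR} prove the sharp upper bound $\lambda_2/\lambda_1\le4$ for Dirichlet trees.
Liu-Tait-Wang \cite{LTW} study the minimal gap of the adjacency matrix of a combinatorial graph.

Let $\calG(L,\ell_0)$ be the class of graphs with $\calV_0\ne\emptyset$, total length $L$, and all edges of length at least $\ell_0$, and set
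\[
C_*(L,\ell_0):=\min_{\Gamma\in\calG(L,\ell_0)}\gamma(\Gamma).
\]
The minimum exists because there are finitely many combinatorial types, and for each type the eigenvalues are continuous on a compact set of edge lengths.
Throughout the paper,
\[
\tau:=\frac{1+\sqrt5}{2},\qquad b:=\log\tau .
\]
Our first result holds for every $N$. It also gives an explicit constant in the lower envelope estimate of \cite[Thm.~1.1]{BHY}, which involves the function
\[
\Upsilon:=\sin\bigl(\pi\min\{\tfrac12,\ \dist(\cdot,\calV_0)/\ell_0\}\bigr).
\]

\begin{theorem}\label{explicit.thm}
For every $\Gamma\in\calG(L,\ell_0)$,
\[
\lambda_2-\lambda_1\ge\frac{5}{2\ell_0^2}\,\tau^{-N},\qquad
\phi_1\ge\frac{2}{5\sqrt{\ell_0}}\,\tau^{-N}\,\Upsilon .
\]
\end{theorem}

The base $\tau$ cannot be lowered in either inequality. For $\phi_1$ this is shown in Example~\ref{envelope.ex}.
For the gap, we determine the optimal constant up to a factor tending to one.

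\begin{theorem}\label{asymp.thm}
As $N\to\infty$,
\[
C_*(L,\ell_0)=\frac{A+O(N^{-1/3})}{L\,\ell_0}\;\tau^{-N}e^{\kappa N^{1/3}},
\]
where
\[
A:=\frac{80\,b}{3\,\tau^{\sqrt5}}\approx4.375,\qquad
\kappa:=\frac32\Bigl(\frac{3\pi^2b^2}{2\sqrt5}\Bigr)^{1/3}\approx1.730 .
\]
\end{theorem}

The extremal graphs can be identified exactly. By a \emph{comb} we mean a tree whose interior vertices $v_1,\dots,v_n$ have degree three and are
joined consecutively by \emph{spine} edges. Each $v_i$ carries a \emph{tooth}, an edge ending at a Dirichlet vertex, and each of $v_1,v_n$ carries a
\emph{handle}, an edge ending at a standard vertex of degree one. Let $\calC_{n,L}$ be the comb of total length $L$ whose teeth and spine edges have
length $\ell_0$ and whose handles are equal. See Figure~\ref{comb.fig}.

\begin{figure}
\begin{tikzpicture}[scale=.6]
\draw (-4,0)--(11,0);
\foreach \i in {0,...,7}{\draw (\i,0)--(\i,1); \fill (\i,0) circle (2.5pt); \draw[fill=white] (\i,1) circle (3pt);}
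\fill (-4,0) circle (2.5pt); \fill (11,0) circle (2.5pt);
\node[below] at (0,0) {$v_1$}; \node[below] at (7,0) {$v_n$};
\end{tikzpicture}
\caption{The comb $\calC_{n,L}$. Open circles are Dirichlet vertices.}\label{comb.fig}
\end{figure}

\begin{theorem}\label{min.thm}
There is an absolute constant $N_0$ such that, for $N\ge N_0$, every minimizer of $\lambda_2-\lambda_1$ in $\calG(L,\ell_0)$ is one of the combs
$\calC_{n,L}$. Its handles have length $\bigl(\frac{\kappa}{3b}N^{1/3}+O(1)\bigr)\ell_0$.
\end{theorem}

Thus for $N\ge N_0$ the best constant in \eqref{bhy} equals $\min_n\gamma(\calC_{n,L})$. We have not computed $N_0$, and we do not
determine the minimizers for $N<N_0$. The next example explains, informally, where the constants come from.

\begin{example}
Take $\ell_0=1$. On $\calC_{n,L}$, the vertex values of an eigenfunction with eigenvalue $s^2$ satisfy
\[
u_{i+1}+u_{i-1}=3u_i\cos s .
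\]
For small $s$ the solutions are combinations of $e^{\pm2\beta i}$, where $2\cosh2\beta=3\cos s$. Each step uses two units of length,
so $\beta$ is the rate of decay per unit length, and $\beta\to b$ as $s\to0$. Making $s$ small has a cost, because each handle must have length
about $\pi/2s$. The splitting of the first two eigenvalues is therefore of order $s^3e^{-\beta(L-\pi/s)}$, which is smallest when $s$ is of order $L^{-1/3}$.
\end{example}

Our proofs do not use a Cheeger constant. We bound the gap below by the flux that passes between level sets of the positive and negative parts of $\phi_2$.
This flux is controlled by a continuant, which is maximized in \S\ref{cont.sec}, and the flux estimate follows in \S\ref{flux.sec}.
In \S\ref{lower.sec} we combine it with a rearrangement argument to prove the lower bounds. Combs are analyzed in \S\ref{comb.sec}, which
completes the proof of Theorem~\ref{asymp.thm}. Theorem~\ref{min.thm} is proved in \S\ref{min.sec}.

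By scaling, we assume from now on that $\ell_0=1$, so that $N=L$.

\section{An extremal problem for continuants}\label{cont.sec}

The continuant polynomials are defined by $K(\,)=1$, $K(x_0)=x_0$, and
\[
K(x_0,\dots,x_j)=x_jK(x_0,\dots,x_{j-1})+K(x_0,\dots,x_{j-2}).
\]
We need a few classical facts; see \cite[\S6.7]{GKP}. The polynomial $K(x_0,\dots,x_{2n})$ has nonnegative coefficients, is affine in each variable, and is
invariant under reversal of the variables. Multiplying the entries of even index by $\alpha$ and those of odd index by $1/\alpha$ multiplies it by $\alpha$.
For positive entries,
\begin{equation}\label{factor}
K(x_0,\dots,x_{2n})=(x_j+l_j+r_j)\,K(x_0,\dots,x_{j-1})\,K(x_{j+1},\dots,x_{2n}),
\end{equation}
where
\[
l_0=r_{2n}=0,\qquad l_{j+1}=\frac1{x_j+l_j},\qquad r_{j-1}=\frac1{x_j+r_j}.
\]

For $0\le s\le1/20$, define
\[
\theta:=\sqrt{3\cos s-2},\qquad \beta=\beta(s):=\operatorname{arsinh}(\theta/2).
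\]
Then $2\cosh2\beta=3\cos s$, the function $\beta$ is strictly decreasing, and
\begin{equation}\label{beta.exp}
\beta(s)=b-cs^2+O(s^4),\qquad c:=\frac{3}{4\sqrt5}.
\end{equation}
With $\eta:=1/250$, the following numerical bounds hold in this range of $s$:
\begin{equation}\label{numerics}
0.99\le\theta\le1,\qquad 2.07\le\frac\theta\beta<\frac{\theta}{\beta-\eta}\le2.1,\qquad \frac{\beta-\eta}{\theta^2}\le\beta-\frac\eta2 .
\end{equation}
We also set
\[
C_0:=\frac{\tau^{\sqrt5}}{\sqrt5\,(eb)^2}=0.7665\ldots
\]
The inequality $e^x>ex$, at $x=b\sqrt5$, shows that $C_0>1/(eb)$.

\begin{lemma}\label{cont.lemma}
There is a function $C(s)=C_0+O(s^2)$ with the following property. If $n\ge1$, $z_0,z_{2n}\ge0$, and $z_1,\dots,z_{2n-1}\ge1$, then
\begin{equation}\label{cont.bd}
\theta^{-1}K(\theta z_0,\dots,\theta z_{2n})\le C(s)\exp\Bigl(\beta\sum_{j=0}^{2n}z_j-\eta\sum_{j=1}^{2n-1}(z_j-1)\Bigr).
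\end{equation}
Along any sequence for which $s\to0$ and the ratio of the two sides tends to $1$, we eventually have $z_0,z_{2n}\in[1.05,2.1]$.
\end{lemma}

\begin{proof}
For fixed $n$ and $s$, the left side divided by the exponential tends to zero at infinity, so it has a maximum. Let $x_j=\theta z_j$ at a maximum point,
and put $S_j=x_j+l_j+r_j$, so that $\partial_{x_j}\log K=1/S_j$. For $j=0$ this formula holds even if an end entry vanishes, with
$r_0=K(x_2,\dots,x_{2n})/K(x_1,\dots,x_{2n})\le1/x_1$. The first-order condition gives $S_0\ge2.07$, hence $x_0>1$. Likewise $x_{2n}>1$.
All entries are therefore at least $0.99$, and the first-order conditions and \eqref{numerics} give, for each $j$,
\begin{equation}\label{kkt}
2.07\le S_j\le2.1,\qquad\text{or else}\qquad 0<j<2n\ \text{ and }\ x_j=\theta .
\end{equation}

We now improve the bounds on $l_j$ in stages. Each stage has a mirror image for $r_j$, which we use without comment.
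\begin{enumerate}
\item Since $l_j\le1/0.99$, either alternative in \eqref{kkt} gives $x_j+l_j\le2.1$. Hence $l_j\ge0.476$ for $j\ge1$.
\item It follows that $l_j\le1/1.466<0.683$ for $j\ge2$. In particular $r_0<0.683$, so $x_0>1.387$. Hence $l_j<0.73$ for all $j$.
\item For $j<2n$, \eqref{kkt} now gives $x_j+l_j\le\max(2.1-0.476,\,1.73)=1.73$. Hence $l_j\ge0.578$ for $j\ge1$.
\end{enumerate}
For $0<j<2n$ we obtain $S_j\ge0.99+2(0.578)>2.1$, and so $x_j=\theta$. Moreover $x_0,x_{2n}\le2.1-0.578<q$, where $q:=e^\beta>1.6$.

Since $q-q^{-1}=\theta$, solving the recursion gives
\[
K(x_0,\theta,\dots,\theta,x_{2n})=\frac{q^{2n}(x_0+q^{-1})(x_{2n}+q^{-1})-q^{-2n}(q-x_0)(q-x_{2n})}{q+q^{-1}} .
\]
We drop the subtracted term, which is positive, and apply $y\le e^{\beta y}/(e\beta)$ to $y=z_0+1/(q\theta)$ and $y=z_{2n}+1/(q\theta)$. This proves \eqref{cont.bd} with
\[
C(s)=\frac{\theta\,q^{1+2/(q\theta)}}{(q+q^{-1})(e\beta)^2}.
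\]
This function is smooth and even in $s$, and $C(0)=C_0$ because $1+2/\tau=\sqrt5$.

For the last claim, vary $z_0$ alone. By \eqref{factor}, the ratio of the two sides of \eqref{cont.bd} is a multiple of $ye^{-\beta y}$, where $y=z_0+r_0/\theta$
and $0\le r_0\le1/\theta$. The ratio is at most $1$ at the admissible point $y=1/\beta$. It can therefore tend to $1$ only if $y\to1/b=2.078\ldots$.
This gives the bounds on $z_0$, and by symmetry those on $z_{2n}$.
\end{proof}

\section{Estimates of the transmitted flux}\label{flux.sec}

Let $U_-$ and $U_+$ be disjoint, non-empty closed subsets of $\Gamma$ with finitely many components, and let $B:=\Gamma\setminus(U_-\cup U_+)$.
Suppose that $h\ge0$ is continuous on $\Gamma$, with $h=0$ on $U_-\cup\calV_0$ and $h=1$ on $U_+$. Suppose also that $-h''=\lambda h$ in $B$ for some $\lambda>0$,
with standard conditions on $\calV_\std\cap B$. The \emph{transmitted flux} $T$ is the sum of the derivatives of $h$ at the boundary points of $U_-$,
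over all directions pointing into $B$. Every term of this sum is nonnegative.

\begin{proposition}\label{flux.prop}
There is a positive function $C_1(s)=C_0+O(s^2)$, independent of $\Gamma$, $U_\pm$ and $\lambda$, such that for $0\le s\le\min(\sqrt\lambda,1/20)$,
\[
T\ge\frac{e^{-\beta(s)|B|}}{C_1(s)} .
\]
\end{proposition}

\begin{proof}
Trigonometric quotients at $s=0$ are understood as limits. By a \emph{segment} we mean a component of $(B\cap\{h<1\})\setminus\calV$.
The function $h$ is concave on each segment. A segment with no end in $U_-\cup\{h\ge1\}$ is a whole edge.

\emph{Step 1: Reduction to an interval.} Let $P$ be a shortest path from $U_-$ to $\{h\ge1\}$. Its interior lies in $B\cap\{h<1\}$.
If there is no vertex in its interior, let $y=h|_P$. Otherwise, let $v$ be the last interior vertex of $P$ that is joined to $U_-$ by a segment,
and let $\ell_1,\ell_2,\dots$ be the lengths of all the segments joining $v$ to $U_-$. We replace the part of $P$ before $v$ by an auxiliary interval of length
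\[
a:=\Bigl(\sum\ell_j^{-1}\Bigr)^{-1}\le\ell_1 .
\]
Let $y$ increase linearly from $0$ to $h(v)$ on this interval, and let $y=h$ on the rest of $P$. By concavity, $h(v)/a\le T$, and the derivatives of $h$ from $v$
into the replaced segments add up to at least $-h(v)/a$. In both cases $y$ is a function on an interval which starts at the value $0$ with slope at most $T$, and
ends at the value $1$.

Consider an interior vertex of the retained path. Call a segment a \emph{drain} at this vertex if it is neither on the retained path nor one of the replaced segments,
and the derivative of $h$ from the vertex into it is negative. By concavity $h$ decreases strictly along a drain, so a segment can be a drain at only one of its ends,
and a drain cannot end in $\{h\ge1\}$. By the choice of $v$, it cannot end in $U_-$ either. Every drain is thus a whole edge.

Let $v_1,\dots,v_n$ be the vertices that have drains, in order, and let $k_i\ge1$ be the number of drains at $v_i$. These vertices divide the interval into pieces of lengths
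$a_0,\dots,a_n$, with $a_i\ge1$ for $0<i<n$, and
\begin{equation}\label{budget}
\sum a_i+\sum k_i\le|B| .
\end{equation}
At a vertex without drains, the Kirchhoff condition shows that the jump of $y'$ is nonpositive. Hence $y$ is concave on each piece, and on the inner pieces
$y''+s^2y\le0$ in the sense of distributions. If $n=0$, then
\begin{equation}\label{n0}
1/T\le a_0\le e^{\beta|B|}/(e\beta),
\end{equation}
which suffices because $1/(eb)<C_0$. We may now assume that $n\ge1$.

\emph{Step 2: Reduction to a continuant.} Suppose that $f\ge0$ and $f''+s^2f\le0$ on $[0,\ell]$, with $f(0)>0$. Then $s\ell<\pi$ by Sturm comparison, and
integration against $\sin s(\ell-x)$ gives
\begin{equation}\label{sturm}
f'(0)\ge\frac{s}{\sin s\ell}\bigl(f(\ell)-f(0)\bigr)+s\tan(s\ell/2)\,f(0).
\end{equation}
Put $y_i=h(v_i)>0$ for $1\le i\le n$, and $y_0=0$, $y_{n+1}=1$. If a drain leads from $v_i$ to $w$, then \eqref{sturm}, applied to its first unit of length,
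shows that the derivative into it is at least $h(w)-y_i\,s\cot s$. Choose one drain at each $v_i$, with far end $w_i$, and let
\[
\delta_i:=\min\{1/2,\ h(w_i)/y_i\}.
\]
The jump of $y'$ at $v_i$ is then at most $(k_is\cot s-\delta_i)y_i$.

Define $d_i=(y_{i+1}-y_i)/a_i$ for $i=0,n$, and $d_i=(y_{i+1}-y_i)s/\sin(sa_i)$ otherwise. We apply \eqref{sturm} at both ends of each inner piece, and concavity
on the two outer pieces. With $k_i':=1+(k_i-1)/\theta^2$, note that
\[
k_is\cot s-2s\tan(s/2)\le\frac{s\,\theta^2}{\sin s}\,k_i',
\]
and that $\sin(sa_i)\le a_i\sin s$ for $0<i<n$. The result is
\[
d_0\le T,\qquad d_i\le d_{i-1}+(\hat k_i-\delta_i)y_i,\qquad y_{i+1}\le y_i+\hat a_i\max(d_i,0).
\]
Here $\hat a_i=a_i(\sin s)/s$ and $\hat k_i=k_i's\theta^2/\sin s$, except at the ends, where $\hat a_0=a_0$, $\hat a_n=a_n$, $\hat k_1=k_1'$ and $\hat k_n=k_n'$.
All coefficients are positive, so induction gives
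\[
1=y_{n+1}\le T\,K(\hat a_0,\hat k_1-\delta_1,\hat a_1,\dots,\hat k_n-\delta_n,\hat a_n).
\]

\emph{Step 3: Application of Lemma~\ref{cont.lemma}.} Let $z=(a_0,k_1',a_1,\dots,k_n',a_n)$. Rescaling the entries $\hat a_i$ by $\alpha=s\theta/\sin s$ and $\hat k_i$ by $1/\alpha$
produces $\theta z$, apart from factors $1+O(s^2)$ in at most four places. Define the defect
\[
D:=|B|-(a_0+a_n+2n-1).
\]
By \eqref{budget}, $D\ge\sum_{0<i<n}(a_i-1)+\sum_i(k_i-1)\ge0$. Lemma~\ref{cont.lemma} and the last inequality in \eqref{numerics} now give
\begin{equation}\label{chain}
\begin{split}
1/T&\le K(\hat a_0,\hat k_1-\delta_1,\dots,\hat k_n-\delta_n,\hat a_n)\le K(\hat a_0,\hat k_1,\dots,\hat k_n,\hat a_n)\\
&\le(1+O(s^2))\,\theta^{-1}K(\theta z)\le(C_0+O(s^2))\,e^{\beta|B|-\eta D/2}.
\end{split}
\end{equation}
This proves the claim.
\end{proof}

For Theorem~\ref{min.thm} we need to know when this estimate is nearly an equality. The \emph{excess} of a comb is the sum of $|e|-1$ over its teeth and spine edges.

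\begin{proposition}\label{rigid.prop}
Consider a sequence of configurations as in Proposition~\ref{flux.prop}, with $s\to0$ and $Te^{\beta|B|}\to1/C_0$. Suppose that each of $U_\pm$ is a subinterval of an edge $e_\pm$,
running from a standard vertex of degree one to an interior point $p_\pm$ of $e_\pm$. Then eventually $\Gamma$ is a comb with handles $e_\pm$.
Its excess tends to zero, and its number of teeth is $|B|/2+O(1)$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Only one segment touches $U_-$, so $\sum a_i=|P|$. By \eqref{n0}, eventually $n\ge1$, and the ratio of the two sides of each
inequality in \eqref{chain} tends to $1$. Hence $D\to0$, and $a_0,a_n\in[1.05,2.1]$ by Lemma~\ref{cont.lemma}. It follows that $k_i=1$ for all $i$,
that the lengths of the drains and inner pieces exceed $1$ by a total of $o(1)$, and that $P$ and the drains cover $B$ up to a set of length $o(1)$.
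By \eqref{factor}, lowering the single entry $\hat k_i$ by $\delta_i$ multiplies the continuant by at most $1-\delta_i/4$. Therefore $\max_i\delta_i\to0$.

Suppose that the far end $w=w_i$ of some drain is a standard vertex. Since $P$ is a shortest path, $\dist(w,p_-)\ge a_0-1-o(1)\ge0.04$.
Consider a segment into which $h$ has negative derivative at $w$. It is a whole edge or it ends at $p_-$, so its length is at least $0.04$, and by concavity the derivative is at least
$-25h(w)$. The segment is too long to be left uncovered, so it lies on $P$ or is a drain at $w$. There are thus at most three such segments. On the other hand, the derivative from $w$ along the drain toward
$v_i$ is at least $(y_i-h(w))/2$. The Kirchhoff condition gives $y_i\le151\,h(w)$, contradicting $\max_i\delta_i\to0$. So every drain ends at a Dirichlet vertex.

Suppose next that $P$ does not enter $e_+$. Then $e_+\cap B$ has length $o(1)$, so the vertex $w$ at which $e_+$ is attached satisfies $\dist(w,p_-)\ge|P|-o(1)$.
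Every edge other than $e_\pm$ is a drain or is covered by $P$ up to length $o(1)$. In particular, the interior vertices of $P$ lie within distance $|P|-1+o(1)$ of $p_-$,
and none of them is $w$. Apart from $e_+$, only the far end of the last edge of $P$ can therefore be attached at $w$. This is impossible, since $w$ has degree at least three.

Thus $P$ ends in $e_+$, and $\Gamma$ consists of a path joining the tips of $e_\pm$ together with the $n$ drains. As there are no vertices of degree two, this is a comb with $n$ teeth.
Finally, $2n=|B|+O(1)$ by the definition of $D$.
\end{proof}

\section{Lower bounds on the gap}\label{lower.sec}

Write $\lambda_1=\sigma^2$ and $\lambda_2=\omega^2$. Let $\psi_\pm\ge0$ be the positive and negative parts of $\phi_2$, each normalized in $L^2$.
Testing the eigenvalue equation with $\psi_\pm$ gives $\|\psi_\pm'\|^2=\lambda_2$. For levels $0<t_\pm\le\max\psi_\pm$, set
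\[
U_\pm:=\{\psi_\pm\ge t_\pm\}.
\]
The form $Q(u):=\|u'\|^2-\lambda_1\|u\|^2$ is nonnegative on the form domain, and its kernel is spanned by $\phi_1$. Since $\phi_1>0$ off $\calV_0$, it is
positive definite on functions vanishing on $U_+\cup U_-$. Hence $Q$ has a unique minimizer $h_\pm$ subject to $h_\pm=1$ on $U_\pm$ and $h_\pm=0$ on $U_\mp$.
Comparison with $|h_\pm|$ shows that $h_\pm\ge0$. The function $h_+$ satisfies the hypotheses of \S\ref{flux.sec} with $\lambda=\lambda_1$, and we let $T$ be its flux.

\begin{lemma}\label{gapflux.lemma}
With this notation, $\gamma\ge2t_+t_-T$.
\end{lemma}

\begin{proof}
Let $u_\pm=t_\pm h_\pm+\max(\psi_\pm-t_\pm,0)$. Then $u_+-u_-$ agrees with $\psi_+-\psi_-$ on $U_+\cup U_-$ and solves the equation $-u''=\lambda_1u$ in $B$, with the vertex conditions. It therefore minimizes $Q$
among functions with these values, and
\[
Q(u_+-u_-)\le Q(\psi_+-\psi_-)=2\gamma .
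\]
Since $Q(u_++u_-)\ge0$, polarization gives $-4Q(u_+,u_-)\le2\gamma$. By integration by parts,
\[
Q(u_+,u_-)=t_+t_-\int_B(h_+'h_-'-\lambda_1h_+h_-)=-t_+t_-T .\qedhere
\]
\end{proof}

For $u\ge0$, let $u^*$ be its decreasing rearrangement on $[0,L]$, and define
\[
M(u):=\max_x u^*(x)e^{\beta x}.
\]
Choosing $t_\pm=\psi_\pm^*(x_\pm)$ gives $|B|=L-x_+-x_-$. Lemma~\ref{gapflux.lemma} and Proposition~\ref{flux.prop} thus imply that
\begin{equation}\label{master}
\gamma\ge\frac{2M(\psi_+)M(\psi_-)}{C_1(s)}\,e^{-\beta(s)L},\qquad 0\le s\le\min(\sigma,1/20).
\end{equation}
If $\|u\|=1$, then squaring and integrating $u^*\le M(u)e^{-\beta x}$ gives
\begin{equation}\label{M.crude}
M(u)^2\ge2\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{explicit.thm}]
Take $s=0$. By \eqref{master} and \eqref{M.crude}, $\gamma\ge(4b/C_0)\tau^{-L}$, and $4b/C_0>2.51$.

For $v\in\calV_0$, apply Proposition~\ref{flux.prop} with $U_-=\{v\}$, $U_+=\{\phi_1\ge t\}$ and $h=\min(\phi_1/t,1)$. After optimizing over $t$, we find
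\[
\phi_1'(v)\ge M(\phi_1)\,\tau^{-L}/C_0\ge\sqrt{2b}\,\tau^{-L}/C_0 .
\]
A test function on a single edge shows that $\sigma\le\pi$. At distance $x\le1/2$ from $v$ we therefore have
\[
\phi_1(x)=\phi_1'(v)\frac{\sin\sigma x}{\sigma}\ge\phi_1'(v)\frac{\sin\pi x}{\pi}.
\]
Strict concavity and the Kirchhoff condition exclude local minima of $\phi_1$ off $\calV_0$. Its minimum over $\{\dist(\cdot,\calV_0)\ge1/2\}$ is thus attained at distance exactly $1/2$.
The envelope estimate follows, since $\sqrt{2b}/(\pi C_0)>0.4$.
\end{proof}

To improve \eqref{M.crude} we adapt the comparison argument of Chiti \cite{Chiti}, using rearrangement on graphs as in Friedlander \cite{Friedlander}.
Let $u\ge0$ be continuous and non-constant on a compact connected graph. Suppose that $-u''=k^2u$ on $\Omega:=\{u>\min u\}$, where $k>0$, with standard conditions at the vertices in $\Omega$.
We extend $u^*$ to $[0,\infty)$ by a constant, and put
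\[
F(x):=k^2\int_0^xu^*,\qquad W(x):=ku^*(x)\sin kx-F(x)\cos kx .
\]
For $x<|\Omega|$, let $\nu(x)\ge1$ be the number of points at which $u=u^*(x)$.

\begin{lemma}\label{chiti.lemma}
For all but finitely many $x\in(0,|\Omega|)$,
\begin{equation}\label{talenti}
-(u^*)'(x)\le F(x)/\nu(x)^2 .
\end{equation}
The function $F^2+(ku^*)^2$ is nondecreasing, and $u^*(x)/\cos kx$ is nondecreasing on $[0,\pi/2k)$. On this interval $W(x)\ge0$, with strict inequality if $\nu\ge2$ on a subinterval of $(0,x)$.
\end{lemma}

\begin{proof}
The function $\mu(t)=|\{u>t\}|$ is continuous and strictly decreasing on $[\min u,\max u]$, and $u^*$ is its inverse. Apart from finitely many $t$,
the level set $\{u=t\}$ contains no vertex or critical point, and then
\[
-\mu'(t)=\sum_{u=t}|u'|^{-1},\qquad F(\mu(t))=k^2\int_{\{u>t\}}u=\sum_{u=t}|u'| .
\]
Cauchy-Schwarz gives \eqref{talenti}. In particular, $u^*$ is Lipschitz and $\zeta:=(u^*)'+F\ge0$ almost everywhere, strictly where $\nu\ge2$. The other claims follow from $W(0)=0$ and
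\[
\bigl(F^2+(ku^*)^2\bigr)'=2k^2u^*\zeta,\qquad W'=k\zeta\sin kx,\qquad
\Bigl(\frac{u^*}{\cos kx}\Bigr)'=\frac{\zeta}{\cos kx}+\frac{W}{\cos^2kx}.\qedhere
\]
\end{proof}

Applied to $\psi_\pm$, the lemma shows that each of their supports has length at least $\pi/2\omega$. In particular $\omega\ge\pi/L$.

The sharp bound involves the functions
\[
\Phi(s):=\frac{8\sqrt5}{\pi\tau^{\sqrt5}}\,s^3e^{-\beta(s)(L-\pi/s)},\qquad \Psi(L):=\frac AL\,\tau^{-L}e^{\kappa L^{1/3}} .
\]
Let $\omega_0:=(\pi b/2cL)^{1/3}$, so that $\kappa L^{1/3}=3\pi b/2\omega_0$. For $s=\xi\omega_0$, the expansion \eqref{beta.exp} gives
\begin{equation}\label{phipsi}
\log\frac{\Phi(s)}{\Psi(L)}=\frac{\pi b}{\omega_0}\,\frac{(\xi-1)^2(\xi+2)}{2\xi}+3\log\xi+O(Ls^4+s).
\end{equation}
Fix a sufficiently small absolute constant $s_0>0$. For $s\le2s_0$ and $\xi\notin[1/2,2]$, the first term dominates when $L$ is large, and the right side is at least a positive multiple of $L^{1/3}$.
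For $\xi\in[1/2,2]$, the first term is comparable to $(\xi-1)^2/\omega_0$ and the others are $O(|\xi-1|+\omega_0)$. Hence \eqref{phipsi} is at least $-O(\omega_0)$ for all $s\le2s_0$, and it is
$O(\omega_0)$ precisely when
\begin{equation}\label{window}
\pi/s=\pi/\omega_0+O(1).
\end{equation}

\begin{proposition}\label{lower.prop}
As $L\to\infty$, every $\Gamma\in\calG(L,1)$ satisfies $\gamma\ge(1-O(L^{-1/3}))\Psi(L)$. If $\gamma\le(1+O(L^{-1/3}))\Psi(L)$, then $s=\omega$ satisfies \eqref{window}.
\end{proposition}

\begin{proof}
We may assume that $\gamma\le2\Psi(L)$, so that $\gamma$ is exponentially small. If $\sigma\ge s_0$, then \eqref{master} and \eqref{M.crude} bound $\gamma$ below by a multiple of $e^{-\beta(s_0)L}$.
This is impossible for large $L$, because $\beta(s_0)<b$. Hence $\sigma<s_0$ and $\omega<2s_0$.

Take $s=\sigma$ and $\beta=\beta(\sigma)$. For $\psi=\psi_\pm$, let
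\[
x_1:=\frac{\pi}{2\omega}-\frac1\beta,\qquad \rho:=\frac{M(\psi)e^{-\beta x_1}}{\cos\omega x_1}.
\]
By Lemma~\ref{chiti.lemma}, $\psi^*(x)\le\rho\cos\omega x$ for $x\le x_1$. For $x\ge x_1$ we use $\psi^*(x)\le M(\psi)e^{-\beta x}$. Since $\cos\omega x_1=\sin(\omega/\beta)$, this gives
\begin{equation}\label{mass}
1=\int(\psi^*)^2\le\rho^2\Bigl(\frac{\pi}{4\omega}+\frac{\sin^2(\omega/\beta)}{2\beta}\Bigr),
\end{equation}
and consequently
\begin{equation}\label{M.sharp}
M(\psi_\pm)^2\ge(1-O(\omega^2))\,\frac{4\omega^3}{\pi(eb)^2}\,e^{\pi\beta/\omega}.
\end{equation}
We insert this into \eqref{master}. Replacing $\beta(\sigma)$ by $\beta(\omega)$ changes the exponent by $O(L\gamma)$, which is $O(\omega^2)$ because $\omega\ge\pi/L$. Therefore
\[
\gamma\ge(1-O(\omega^2))\,\Phi(\omega).
\]
The error factor is absorbed by the remainder in \eqref{phipsi}, and both claims follow from the discussion of that formula.
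\end{proof}

\section{Comb graphs}\label{comb.sec}

In this section we compute the gap of $\calC_{n,L}$ and compare it with the gaps of nearby combs.

\begin{proposition}\label{comb.prop}
Let $L\to\infty$ with $2n=L-\pi/\omega_0+O(1)$. Then
\begin{equation}\label{comb.asymp}
\gamma(\calC_{n,L})=(1+O(L^{-1/3}))\Psi(L).
\end{equation}
If $\Gamma\in\calG(L,1)$ is a comb with $n$ teeth whose excess tends to zero, then eventually $\gamma(\Gamma)\ge\gamma(\calC_{n,L})$, with equality only for $\Gamma=\calC_{n,L}$.
\end{proposition}

Theorem~\ref{asymp.thm} follows from \eqref{comb.asymp} and Proposition~\ref{lower.prop}.

Before giving the proof, we derive the secular equation. Let $H_1,H_2$ be the lengths of the handles. Let $\bx=(x_e)$ list the lengths of the $2n-1$ teeth and spine edges, with sum $|\bx|$.
For $\lambda=s^2$, define a symmetric tridiagonal $n\times n$ matrix $J$ by
\[
J_{ii}=\sum_{e\ni v_i}s\cot(sx_e),\qquad J_{i,i+1}=-\frac{s}{\sin(sx_e)}\quad\text{for }e=v_iv_{i+1},
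\]
where the sum omits the handles. At the \emph{base point} $(\lambda,\bx)=(0,\one)$, $J$ is the identity plus the Laplacian matrix of a path, so $J\ge I$.
Hence, for small $\lambda$ and small excess, $J$ is positive definite, and $G:=J^{-1}$ and its partial derivatives of any fixed order in $(\lambda,\bx)$ are bounded in norm, uniformly in $n$. Put
\begin{equation}\label{g.def}
g_1:=G_{11},\qquad g_2:=G_{nn},\qquad g:=G_{1n}=\frac{\prod_i|J_{i,i+1}|}{\det J}.
\end{equation}
At the base point, in terms of the Fibonacci numbers $f_j$ with $f_1=f_2=1$,
\begin{equation}\label{fib}
G_{1i}=\frac{f_{2n-2i+1}}{f_{2n}},\qquad G_{in}=\frac{f_{2i-1}}{f_{2n}} .
\end{equation}
For $\bx=\one$ and small $s$, evaluating the determinant gives
\begin{equation}\label{g.exact}
\frac1g=\frac{s}{\sin s}\cdot\frac{e^{2(n-1)\beta}(e^{2\beta}-\cos s)^2-e^{-2(n-1)\beta}(e^{-2\beta}-\cos s)^2}{2\sinh2\beta}.
\end{equation}

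An eigenfunction has the form $\alpha_j\cos sx$ on the $j$th handle, where $x$ is the distance from the tip. By the Kirchhoff conditions, its vector of values at $v_1,\dots,v_n$ is
\begin{equation}\label{values}
s\alpha_1\sin(sH_1)\,G\mathbf e_1+s\alpha_2\sin(sH_2)\,G\mathbf e_n .
\end{equation}
Imposing continuity at $v_1$ and $v_n$, we see that a small $s^2>0$ is an eigenvalue if and only if
\begin{equation}\label{secular}
(\cos sH_1-sg_1\sin sH_1)(\cos sH_2-sg_2\sin sH_2)=s^2g^2\sin sH_1\sin sH_2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{comb.prop}]
We restrict $s$ to $[\omega_0/2,2\omega_0]$, and write $\partial_e=\partial/\partial x_e$. By \eqref{g.def}, any partial derivative satisfies
\[
\partial\log g=\sum_i\partial\log|J_{i,i+1}|-\tr(G\,\partial J).
\]
Since $\partial_eJ$ has at most four non-zero entries, $\partial_e\log g$ is bounded and differs by $o(1)$ from its value at the base point, uniformly in $e$.
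Together with \eqref{g.exact}, this shows that $g$ is exponentially small. Similarly, $\partial_\lambda\log g$ differs by $o(n)$ from its value at the base point.
By \eqref{g.exact} and \eqref{beta.exp} that value is $2cn+O(1)$, so
\begin{equation}\label{dlog}
\partial_\lambda\log g=(1+o(1))\,cL .
\end{equation}

\emph{Step 1: An interval free of eigenvalues.} Define
\[
Z:=(1+isg_1)(1+isg_2)+s^2g^2,\qquad \tilde Z:=(1+isg_1)(1-isg_2)-s^2g^2 .
\]
Equation \eqref{secular} says that $\re(Ze^{is(H_1+H_2)})=-\re(\tilde Ze^{is(H_1-H_2)})$. Because $|Z|^2-|\tilde Z|^2=4s^2g^2$, every eigenvalue satisfies
\begin{equation}\label{imag}
\bigl[\im(Ze^{is(H_1+H_2)})\bigr]^2=4s^2g^2+\bigl[\im(\tilde Ze^{is(H_1-H_2)})\bigr]^2 .
\end{equation}
Set
\[
R:=\frac{\arg Z}{s},\qquad E:=\frac1s\arcsin\frac{2sg}{|Z|},\qquad \Lambda:=|\bx|+\frac\pi s-R .
\]
Then $s(H_1+H_2)+\arg Z=\pi+s(L-\Lambda)$. By \eqref{imag}, there is no eigenvalue for which $|L-\Lambda|<E$.

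Both $R$ and $E/g$ are analytic functions of $(\lambda,g_1,g_2,g)$, and at $\lambda=0$ they equal $g_1+g_2$ and $2$, respectively. For $|t|\le1$ it follows that
\begin{equation}\label{slope}
\partial_\lambda(\Lambda+tE)=-\frac{\pi}{2s^3}+O(1),
\end{equation}
where the remainder has bounded partial derivatives. The equation $\Lambda+tE=L$ therefore has a unique solution $s(t)$, which increases with $t$ and satisfies \eqref{window}.
The interval $(s(-1)^2,s(1)^2)$ contains no eigenvalue. Its length is
\begin{equation}\label{tgamma}
\tilde\gamma(\bx)=\int_{-1}^1\mathcal I\,dt,\qquad \mathcal I:=\frac{E}{|\partial_\lambda(\Lambda+tE)|}\bigg|_{s=s(t)},
\end{equation}
which does not depend on how the length $L-|\bx|$ is shared between the handles.

\emph{Step 2: The symmetric comb.} For $\calC_{n,L}$ we have $g_1=g_2$ and $H_1=H_2=:H$. Then $Z=(1+is(g_1+g))(1+is(g_1-g))$. With $\vartheta_\pm:=\arctan s(g_1\pm g)$,
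this gives $sR=\vartheta_++\vartheta_-$ and $sE=\vartheta_+-\vartheta_-$. Hence $s(\mp1)$ solves
\[
sH+\vartheta_\pm=\pi/2,
\]
and so it solves \eqref{secular}. These two eigenvalues lie below $(\pi/2H)^2$. Imposing Dirichlet conditions at $v_1$ and $v_n$ gives an operator with lowest eigenvalue $(\pi/2H)^2$, so that
$\lambda_3\ge(\pi/2H)^2$ by min-max. Thus $\lambda_1=s(-1)^2$, $\lambda_2=s(1)^2$, and $\gamma(\calC_{n,L})=\tilde\gamma(\one)$.

By \eqref{fib} and \eqref{g.exact}, $R=2/\tau+O(s^2)$ and $g=(1+O(s^2))\sqrt5\,e^{-2n\beta}$. At $s=s(t)$ we then have $2n=L-\pi/s+\sqrt5+O(s^2)$, and
\[
\mathcal I=(1+O(s^2))\frac{4s^3g}{\pi}=(1+O(s^2))\frac{\Phi(s)}2 .
\]
Now \eqref{comb.asymp} follows from \eqref{phipsi} and \eqref{window}.

\emph{Step 3: Unequal handles.} Deform the edge lengths of $\Gamma$ linearly to those of $\calC_{n,L}$. The number $s(0)^2$ moves continuously and is never an eigenvalue.
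By Step 2, it stays between $\lambda_1$ and $\lambda_2$. Hence
\[
\gamma(\Gamma)\ge\tilde\gamma(\bx).
\]
Suppose that $\bx=\one$ and equality holds. Then $s(1)^2$ is an eigenvalue and $\tilde Z>0$, so \eqref{imag} gives $\sin s(H_1-H_2)=0$ at $s=s(1)$.
Since $s(1)(H_1+H_2)<\pi$, this forces $H_1=H_2$.

\emph{Step 4: Longer edges.} It remains to show that $\tilde\gamma$ is strictly increasing in each $x_e$, with $L$ fixed. Let $X_e$ and $Y_e$ be the values of
$\partial_e(g_1+g_2)$ and $\partial_e\log g$ at the base point. By \eqref{slope}, the solution $\lambda=s(t)^2$ moves at the rate
\[
\frac{d\lambda}{dx_e}=\frac{2\omega_0^3}{\pi}\,(1-X_e+o(1)).
\]
The logarithmic derivatives of $E/g$ and of the denominator in \eqref{tgamma} are therefore $o(1)$. Using \eqref{dlog} and $2cL\omega_0^3=\pi b$, we obtain
\begin{equation}\label{dI}
\frac{d}{dx_e}\log\mathcal I=Y_e+b(1-X_e)+o(1),
\end{equation}
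uniformly in $e$ and $t$. At the base point $\partial_eG=G\mathbf d\mathbf d^{T}G$, where $\mathbf d=\mathbf e_i$ for the tooth at $v_i$, and $\mathbf d=\mathbf e_i-\mathbf e_{i+1}$ for the spine edge $v_iv_{i+1}$.

For a tooth, \eqref{fib} gives $Y_e>0$ and $X_e=G_{1i}^2+G_{in}^2\le2\tau^{-2}+o(1)<0.8$. So \eqref{dI} is positive. For a spine edge, \eqref{fib} and Binet's formula give
\[
X_e=\frac{f_{2i}^2+f_{2n-2i}^2}{f_{2n}^2}=\tau^{-4i}+\tau^{-4(n-i)}+o(1),\qquad
Y_e=-\frac{f_{2i}f_{2n-2i}}{f_{2n}}=-\frac{1-X_e}{\sqrt5}+o(1).
\]
In this case \eqref{dI} equals $(b-1/\sqrt5)(1-X_e)+o(1)$. This is positive as well, since $X_e<0.3$ and $b>0.48>1/\sqrt5$.
Integrating along the line from $\one$ to $\bx$ gives $\tilde\gamma(\bx)>\tilde\gamma(\one)$ unless $\bx=\one$.
\end{proof}

\begin{example}\label{envelope.ex}
Consider a comb with $\bx=\one$, $H_1=L^{1/3}$ and $H_2\in[1,3)$. A test function on the long handle gives $\sigma\le\pi/2H_1$, and the normalization of $\phi_1$ gives $\alpha_1=O(1)$.
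By \eqref{values},
\[
\phi_1(v_n)=O(g)+\sigma\tan(\sigma H_2)\,g_2\,\phi_1(v_n).
\]
Hence $\phi_1(v_n)=O(g)=\tau^{-L}e^{O(L^{1/3})}$, by \eqref{g.exact}. Since $\Upsilon(v_n)=1$, the base $\tau$ in the envelope estimate of Theorem~\ref{explicit.thm} is optimal.
\end{example}

\section{Identification of the minimizers}\label{min.sec}

Near equality in \eqref{M.sharp} does not rule out branching close to the maxima of $\psi_\pm$. We remove such branching by an exact comparison,
in the spirit of the surgery principles of \cite{BKKM}.

\begin{lemma}\label{surgery.lemma}
Let $\Gamma$ minimize the gap in $\calG(L,1)$, and let $\psi$ be $\psi_+$ or $\psi_-$. Suppose that $\psi$ takes the value $t>0$ at exactly one point $p$, which is interior to an edge and is not a critical point.
Let $U=\{\psi\ge t\}$. If $\omega\le\pi/4$ and $\omega|U|\ge1$, then $U$ is an interval joining $p$ to a standard vertex of degree one.
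\end{lemma}

\begin{proof}
The set $U$ is connected, contains no Dirichlet vertex, and is attached to the rest of $\Gamma$ only at $p$. Since $\psi$ is a strictly positive solution on $U$,
the first eigenvalue of $U$ with a Dirichlet condition at $p$ exceeds $\omega^2$. For $0<k\le\omega$ there is thus a unique solution $u_k$ of $-u''=k^2u$ on $U$ with $u_k(p)=1$ and standard conditions elsewhere.
By positivity of the resolvent, $u_k>1$ on $U\setminus\{p\}$. Let $m(k)$ be its derivative at $p$ into $U$. Green's identity gives
\begin{equation}\label{m.id}
m(k)=k^2\int_Uu_k,\qquad m'(k)=2k\int_Uu_k^2 .
\end{equation}
Define $\ell(k)\in(0,\pi/2k)$ by $m(k)=k\tan(k\ell(k))$. The interval $[0,\ell(k)]$, with the solution $\tilde u_k(x)=\cos(kx)/\cos(k\ell(k))$, has the same boundary data as $U$ at frequency $k$.

We claim that $\ell(k)$ is nonincreasing. For $u=u_k$, the function $F^2+(ku^*)^2$ of Lemma~\ref{chiti.lemma} equals $m^2+k^2$ at $x=|U|$. For every level $r\ge1$, its monotonicity gives
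\[
k^2\int_{\{u_k>r\}}u_k\le\max(m^2+k^2-k^2r^2,0)^{1/2}=k^2\int_{\{\tilde u_k>r\}}\tilde u_k .
\]
For $0\le r<1$, the first and last expressions both equal $m$. Integrating over $r$ gives $\int u_k^2\le\int\tilde u_k^2$. By \eqref{m.id}, applied to $U$ and to the interval,
$m'(k)$ is at most the derivative of $k\tan(k\ell)$ with $\ell$ held fixed. Hence $\ell'(k)\le0$.

Suppose that $U$ contains a vertex of degree at least three. Then $u_\omega$ takes a common interval of values on two of the branches at that vertex, so $\nu\ge2$ on an interval.
If $\omega|U|<\pi/2$, Lemma~\ref{chiti.lemma} gives $W(|U|)>0$, which means that $m(\omega)<\omega\tan(\omega|U|)$. Thus $\ell(\omega)<|U|$, and this also holds trivially if $\omega|U|\ge\pi/2$.
Moreover $m(\omega)\ge\omega^2|U|\ge\omega$, so that $\ell(\omega)\ge\pi/4\omega\ge1$.

Let $\Gamma_k$ be obtained from $\Gamma$ by replacing $U$ with an interval of length $\ell(k)$ ending at a standard vertex. The function $\phi_2$ continues to a sign-changing eigenfunction on $\Gamma_\omega$,
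so $\lambda_2(\Gamma_\omega)\le\lambda_2$. The function $\phi_1$ continues to a positive eigenfunction on $\Gamma_\sigma$, so $\lambda_1(\Gamma_\sigma)=\lambda_1$.
Since $\ell(\omega)\le\ell(\sigma)$, extending test functions by a constant shows that $\lambda_1(\Gamma_\omega)\ge\lambda_1(\Gamma_\sigma)$. Therefore $\gamma(\Gamma_\omega)\le\gamma(\Gamma)$.
The edges of $\Gamma_\omega$ have length at least one, and its total length is less than $L$. Dilating it to length $L$ gives a graph in $\calG(L,1)$ with a strictly smaller gap, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{min.thm}]
It suffices to show that, in any sequence of minimizers with $L\to\infty$, all but finitely many have the stated form. By Theorem~\ref{asymp.thm} and Proposition~\ref{lower.prop},
\[
\pi/\omega=\pi/\omega_0+O(1),\qquad \gamma=(1+o(1))\Phi(\omega).
\]
We use the notation from the proof of Proposition~\ref{lower.prop}, with $s=\sigma$. The second relation shows that \eqref{master}, and \eqref{M.sharp} for each sign, are equalities up to factors $1+o(1)$.
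The same is then true of \eqref{mass}.

Fix $\psi=\psi_\pm$. The quotient $\psi^*(x)/\cos\omega x$ is nondecreasing and at most $\rho$ on $[0,x_1]$. If its value at $x_1/2$ were below $\rho$ by a fixed factor, then \eqref{mass} would improve by a fixed factor. Hence
\begin{equation}\label{profile}
\psi^*(x)=(1+o(1))\,\rho\cos\omega x\quad\text{uniformly on }[x_1/2,x_1].
\end{equation}
For fixed $\epsilon>0$, this gives
\[
\psi^*(x_1-\epsilon)-\psi^*(x_1)=(\epsilon+o(1))\,\omega\rho .
\]
On $[0,x_1]$ we have $F\le\omega\rho$. If $\nu\ge2$ almost everywhere on $[x_1-\epsilon,x_1]$, then \eqref{talenti} would bound the same difference by $\epsilon\omega\rho/4$.
So $\nu=1$ on a subset of positive measure. Letting $\epsilon\to0$ sufficiently slowly, we find points $x_\pm=x_1-o(1)$ such that $\psi_\pm$ takes the value $t_\pm:=\psi_\pm^*(x_\pm)$
at exactly one point, which is neither a vertex nor a critical point. By \eqref{profile},
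\begin{equation}\label{levels}
t_\pm e^{\beta x_\pm}=(1+o(1))\,M(\psi_\pm).
\end{equation}

Let $U_\pm=\{\psi_\pm\ge t_\pm\}$. Since $\omega\to0$ and $\omega|U_\pm|\to\pi/2$, Lemma~\ref{surgery.lemma} shows that each $U_\pm$ is an interval ending at a standard vertex of degree one.
By Lemma~\ref{gapflux.lemma}, \eqref{levels}, and the asymptotic equality in \eqref{master},
\[
T\le\frac{\gamma}{2t_+t_-}=\frac{1+o(1)}{C_0}\,e^{-\beta|B|}.
\]
Proposition~\ref{flux.prop} gives the reverse inequality, so Proposition~\ref{rigid.prop} applies. It shows that $\Gamma$ is a comb whose excess tends to zero, with $n$ teeth, where
\[
2n=|B|+O(1)=L-\pi/\omega_0+O(1).
\]
Because $\Gamma$ is a minimizer, Proposition~\ref{comb.prop} forces $\Gamma=\calC_{n,L}$. Its handles have length
\[
\frac{L-2n+1}{2}=\frac{\pi}{2\omega_0}+O(1)=\frac{\kappa}{3b}L^{1/3}+O(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

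\bibitem{AEHK} M.~Ahrami, Z.~El Allali, E.~M. Harrell II, and J.~B. Kennedy,
\emph{Optimizing the fundamental eigenvalue gap of quantum graphs}, arXiv:2401.04344.

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{BL} R.~Band and G.~L\'evy, \emph{Quantum graphs which optimize the spectral gap},
Ann. Henri Poincar\'e \textbf{18} (2017), 3269--3323.

\bibitem{BKKM} G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov, and D.~Mugnolo,
\emph{Surgery principles for the spectral analysis of quantum graphs}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5153--5197.

\bibitem{BHY} D.~Borthwick, E.~M. Harrell II, and H.~Yu,
\emph{Gaps between consecutive eigenvalues for compact metric graphs}, arXiv:2301.07149.

\bibitem{Chiti} G.~Chiti, \emph{A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators},
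Z. Angew. Math. Phys. \textbf{33} (1982), 143--148.

\bibitem{Friedlander} L.~Friedlander, \emph{Extremal properties of eigenvalues for a metric graph},
Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 199--211.

\bibitem{GKP} R.~L. Graham, D.~E. Knuth, and O.~Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{Harrell} E.~M. Harrell II, \emph{Double wells}, Comm. Math. Phys. \textbf{75} (1980), 239--261.

\bibitem{HKR} E.~M. Harrell II, J.~B. Kennedy, and G.~J. Ramos,
\emph{Bounds on eigenvalue ratios of quantum graph Laplacians}, arXiv:2603.26172.

\bibitem{KS} W.~Kirsch and B.~Simon, \emph{Universal lower bounds on eigenvalue splittings for one dimensional Schr\"odinger operators},
Comm. Math. Phys. \textbf{97} (1985), 453--460.

\bibitem{KN} P.~Kurasov and S.~Naboko, \emph{Rayleigh estimates for differential operators on graphs},
J. Spectr. Theory \textbf{4} (2014), 211--219.

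\bibitem{LTW} L.~Liu, M.~Tait, and Y.~Wang, \emph{Connected graphs with minimum adjacency spectral gap}, arXiv:2609.37774.

\bibitem{Nicaise} S.~Nicaise, \emph{Spectre des r\'eseaux topologiques finis}, Bull. Sci. Math. (2) \textbf{111} (1987), 401--413.

\end{thebibliography}

\end{document}
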